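# Non Dentable Sets in an Asymptotic $c_0$ Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Banach space with summable Szlenk index which fails RNP and on whose closed convex bounded subsets RNP is equivalent to PCP, to strong regularity, to KMP and to the complete continuity property. In each such subset, slices, weakly open sets and convex combinations of slices have the same infimum of diameters.

---

The Radon–Nikodym property (RNP) of a closed convex bounded set heads the chain
$$\text{RNP}\Rightarrow\text{PCP}\Rightarrow\text{CPCP}\Rightarrow\text{strong regularity}\Rightarrow\text{CCP},$$
where PCP, CPCP and CCP are the point of continuity, convex point of continuity and complete continuity properties. RNP also implies the Krein–Milman property (KMP). The work of Schachermayer [S] and Rosenthal [R] on the converse of this last implication drew attention to the non RNP sets in which every closed convex subset with PCP has RNP.

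Answering a question of Rosenthal, Argyros and Deliyanni [A-D1] found a non RNP space $E$ with separable dual in which RNP, PCP and KMP agree on subsets. Their proof passes from slices of diameter greater than $\delta$ to convex combinations of slices of diameter greater than $\delta/256$, in an auxiliary norm. Later, Pavlakos and Petrakis [P-P] proved that no set of this kind exists in $C(\omega^{\omega^k})$, $k<\omega$. They report an unpublished example of Odell in $C(\omega^{\omega^\omega})$.

These results leave open how small the Szlenk index of such a space can be, how much of the chain can be reversed, and what the best constant is. One space answers all three questions. For a nonempty closed convex bounded set $C$, let $\operatorname{sl}(C)$, $\operatorname{wo}(C)$ and $\operatorname{cs}(C)$ be the infima of the diameters of its slices, of its nonempty relatively weakly open subsets, and of its convex combinations of slices.

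**Theorem.** *Let $0<\theta<1$. There is a Banach space $X$ failing RNP, with a normalized bimonotone shrinking basis, such that the following hold.*

*(a) $\|x_1+\dots+x_r\|\le\theta^{-1}\max_i\|x_i\|$ for all blocks $r\le x_1<\dots<x_r$.*

*(b) $X^{**}/X$ is isometric to a band of measures on the Cantor set.*

*(c) $\operatorname{cs}(C)=\operatorname{wo}(C)=\operatorname{sl}(C)$ for every nonempty closed convex bounded $C\subset X$.*

*(d) If $0<\delta<\operatorname{sl}(C)$, then $C$ has a closed convex subset without extreme points which contains a dyadic tree $(x_a)$ satisfying*
$$x_a=\tfrac12(x_{a0}+x_{a1}),\qquad \phi_{|a|}(x_{a0}-x_{a1})\ge\delta$$
*for some sequence $(\phi_n)$ in the unit ball of $X^*$.*

*Consequently, for closed convex bounded subsets of $X$, the properties RNP, PCP, CPCP, strong regularity, CCP, KMP, and the absence of $\delta$-trees for all $\delta>0$ are equivalent.*

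By (a), $X$ has summable Szlenk index. So its Szlenk index is $\omega$, the least possible, and it has asymptotically uniformly smooth renormings of every power type $p<\infty$ (see [K-O-S], [C-F-L]). One cannot take $\theta=1$ or ask for asymptotic uniform flatness, and the constants in (c) and (d) are optimal (Remark 1.11).

The space $E$ has Szlenk index greater than $\omega$ and contains a non RNP set with CCP (Remark 1.12). The equivalence of RNP and CCP fails even in $L^1$, which has a non RNP subspace with the Schur property and no bounded $\delta$-tree [B-R]. We do not consider the $P\alpha\ell$-representations that [A-D1] also obtains in $E$.

The operator $T$ below, and the use of mutually singular measures for (c), come from [A-D1]. The norm of $X^*$ extends a ground norm in the manner of Argyros and Tolias [A-T]. It uses mixed Tsirelson operations [A-D3] and the coding of Maurey and Rosenthal [M-R]. Our flat functionals play the part of the rapidly increasing sequences of Gowers and Maurey [G-M]. The set without extreme points is modelled on those of [S] and [A-D2].

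We first fix the terminology. Spaces are real, and $\tilde C$ is the $w^*$-closure of $C$ in the bidual. A slice is a nonempty intersection with an open half-space. By Bourgain's lemma [G-G-M-S, Lemma II.1], $\operatorname{cs}\le\operatorname{wo}\le\operatorname{sl}$. A closed convex bounded set $C$ has:

- RNP, CPCP or strong regularity if $\operatorname{sl}$, $\operatorname{wo}$ or $\operatorname{cs}$, respectively, vanishes on all its nonempty closed convex subsets;
- PCP if all its nonempty subsets have nonempty relatively weakly open subsets of arbitrarily small diameter;
- KMP if all its nonempty closed convex subsets have extreme points;
- CCP if every operator on $L^1$ that maps the probability densities into $C$ is Dunford–Pettis.

A $\delta$-tree is a family indexed by the finite 0–1 sequences with $x_a=\frac12(x_{a0}+x_{a1})$ and $\|x_{a0}-x_{a1}\|\ge\delta$. It is classical that RNP implies all these properties and excludes $\delta$-trees; see [Bo], [Gi].

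Elements of $c_{00}$ serve both as vectors and as functionals, with $f(x)=\sum f_nx_n$. The *range* of $x$ is the least interval containing its support. The relations $x<y$ and $n\le x$ refer to supports, and $P_I$ is the restriction to an interval $I$.

The Schreier family $\mathcal S_0$ consists of the sets with at most one point. The family $\mathcal S_{n+1}$ consists of the unions of sets $r\le F_1<\dots<F_r$ from $\mathcal S_n$. These families increase with $n$ and are hereditary, spreading and compact. A union of successive $\mathcal S_m$-sets whose minima form an $\mathcal S_n$-set belongs to $\mathcal S_{n+m}$.

Successive vectors are *$n$-admissible* if the minima of their supports form an $\mathcal S_n$-set; zero vectors are always discarded. Choosing at most one point from each of their ranges then gives an $\mathcal S_n$-set. We need the repeated averages of [A-M-T] in the following form.

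**1.1 Lemma.** *Let $n\ge0$ and let $2\le J_1<J_2<\cdots$ be finite intervals. There are $L$ and $c_1,\dots,c_L\ge0$ with sum 1 such that:*

*(a) $\sum\{c_l: J_l\cap H\ne\emptyset\}\le 2^{n+1}/\min J_1$ for every $H\in\mathcal S_n$;*

*(b) every subset of $J_1\cup\dots\cup J_L$ with at most $\min J_1$ points in each $J_l$ belongs to $\mathcal S_{n+3}$.*

*Proof.* For an infinite set $Q$ with minimum $q$, put $\xi^0_Q=\delta_q$ and $\xi^{n+1}_Q=\frac1q\sum_{i\le q}\xi^n_{Q_i}$, where $Q_1=Q$ and $Q_{i+1}=Q_i\setminus\operatorname{supp}\xi^n_{Q_i}$. The support of $\xi_Q^{n+1}$ is an initial segment of $Q$ belonging to $\mathcal S_{n+1}$.

We claim that $\xi^{n+1}_Q(H)\le(2^{n+1}-1)/q$ for $H\in\mathcal S_n$. This is clear for $n=0$. For $n\ge1$, let $i$ be the first index with $\xi^n_{Q_i}(H)>0$. Then $H$ is a union of at most $\min Q_{i+1}$ sets from $\mathcal S_{n-1}$. Since $\min Q_{k+1}\ge2\min Q_k$, induction gives $q\,\xi^{n+1}_Q(H)\le1+2(2^n-1)$, as claimed.

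Take $Q=\{\max J_l:l\ge1\}$ and let $c_1,\dots,c_L$ be the nonzero masses of $\xi^{n+1}_Q$. Then (a) follows by spreading. In (b), the part in each $J_l$ is an $\mathcal S_1$-set, lying after $\max J_{l-1}$ if $l\ge2$. So the parts with $l\ge2$ form an $\mathcal S_{n+2}$-set, and adding the first part gives an $\mathcal S_{n+3}$-set. ∎

## 1.a The space $X$

Let $\Delta=\{0,1\}^{\mathbb N}$, let $\lambda$ be its Haar measure, and let $M$ be the space of signed measures on $\Delta$. Enumerate the cylinders so that $V_1=\Delta$ and $V_{2n},V_{2n+1}$ are the halves of $V_n$. Let $\mathcal F_n$ be the algebra generated by the partition $V_n,\dots,V_{2n-1}$. These algebras increase and exhaust the clopen sets. For $\mu\in M$, $f\in c_{00}$ and a clopen set $D$, put
$$T\mu=(\mu(V_n))_n,\qquad \hat f=\sum_n f_n1_{V_n},\qquad R_Dx=\sum_{V_n\subset D}x_ne_n .$$
Then $f(T\mu)=\int\hat f\,d\mu$. If $D\in\mathcal F_n$, $n\le I$ and $n\le f$, then
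$$R_DP_IT\mu=P_IT(1_D\mu),\qquad \widehat{R_Df}=1_D\hat f. \tag{1}$$

Put $m_j=2^{j^2}$ for $j\ge0$. Choose positive integers $d_j$ with $\theta^{d_j}\le m_j^{-2}$, and set $n_0=0$, $n_j=n_{j-1}+d_j+3$.

Let $Z_0$ consist of those vectors $P_IT\mu$, with $I$ finite and $\|\mu\|\le1$, whose coordinates are rational. For each finite $I$ they are dense among all such $P_IT\mu$, as one sees from rational combinations of Dirac measures. Let
$$Z_j=\{m_j^{-1}(y_1+\dots+y_r):\ y_1<\dots<y_r\text{ in }Z_0\text{ are }n_j\text{-admissible}\}\cup\{0\}.$$
Each $Z_j$ is symmetric and stable under the $P_I$. By (1), $R_Dz\in Z_j$ whenever $z\in Z_j$, $n\le z$ and $D\in\mathcal F_n$.

Consider the countably many tuples $(p,z_1,\dots,z_i)$ with $p\ge1$, $i\ge0$ and $z_1,\dots,z_i\in\bigcup_jZ_j$. Fix an injection $\kappa$ of these tuples into $\mathbb N$ such that $\kappa(p)\ge p$ and $\kappa$ increases when a tuple is extended. A *$p$-special sequence* is a $p$-admissible sequence $p\le z_1<\dots<z_r$ of nonzero vectors with
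$$z_i\in Z_{\kappa(p,z_1,\dots,z_{i-1})}\qquad(i\le r).$$
It gives rise to the *$p$-special vectors* $\pm R_DP_I(z_1+\dots+z_r)$, where $I$ is an interval and $D\in\mathcal F_p$.

The special vectors and the members of the $Z_j$ are called *generators*. Let $G$ be the least set containing the generators and closed under the operation
$$(g_1,\dots,g_r)\mapsto\theta(g_1+\dots+g_r),\qquad r\le g_1<\dots<g_r. \tag{2}$$

Unfolding the definition gives a *representation* of each $g\in G$. First, $g=\sum_k\theta^{d(k)}v_k$ with successive generators $v_k$; we call $d(k)$ the *depth*. Next, each $v_k$ is a sum of successive vectors from sets $Z_j$ with strictly increasing $j$; we call $j$ the *type*. Finally,
$$g=\sum_ua_uy_u,\qquad a_u=\theta^{d(u)}/m_{j(u)},$$
with successive $y_u\in Z_0$. We call $y_u$ an *atom* of depth $d(u)$, type $j(u)$ and coefficient $a_u$. The first two properties below follow by induction on (2).

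**P.1.** The generators of depth at most $d$ are $d$-admissible. Hence the atoms of type $j$ and depth at most $d$ are $(d+n_j)$-admissible.

**P.2.** If each generator is restricted to an interval, possibly empty, the resulting vector is in $G$. In particular, we may keep just the atoms whose depth and type lie in given intervals. Their depths and types are unchanged.

For $f,x\in c_{00}$ define
$$\|f\|=\sup_{g\in G}f(g),\qquad\|x\|=\sup\{f(x):\|f\|\le1\},$$
and let $X$ be the completion for the second norm. The set $G$ is symmetric, is stable under the $P_I$, contains every $e_n$, and has coordinates bounded by 1. So $(e_n)$ is a normalized bimonotone basis, and the first norm is the dual norm.

**P.3.** Part (a) of the Theorem holds, because (2) gives $\theta\sum_i\|P_{I_i}f\|\le\|f\|$ for $r\le I_1<\dots<I_r$.

The basis is therefore shrinking. We identify $X^{**}$ with the sequences whose partial sums $\sum_{k\le n}x_ke_k$ are bounded. On bounded sets the $w^*$-topology is that of pointwise convergence, and $\operatorname{dist}(x,X)=\lim_n\|P_{(n,\infty)}x\|$ is a Borel function.

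**P.4.** Every $R_D$ is bounded on $X$ and on $X^*$.

Let $D\in\mathcal F_q$. It suffices to show that $\|R_Dg\|\le\theta^{-q}$ when $q\le g\in G$. If $g\in Z_j$, or if $g$ is $p$-special with $p\ge q$, then $R_Dg\in G$. If $g$ is $p$-special with $p<q$, then $R_Dg$ is a $p$-admissible sum of members of $\bigcup_j Z_j$, and iterating P.3 gives $\|R_Dg\|\le\theta^{-p}$. By P.3 the bound is preserved under (2).

**P.5.** $T$ is a contraction from $M$ to $X^{**}$, and $X$ fails RNP.

The first assertion follows from the definition of $Z_0$. By P.3, the restriction of $T\lambda$ to $[2^k,2^{k+1})$ has norm at most $\theta^{-1}2^{-k}$, so $T\lambda\in X$. By (1) and P.4, the vectors $T(1_{V_n}\lambda)/\lambda(V_n)$ lie in $X$. They form a bounded 1-tree.

## 1.b The bidual of $X$

For $t>0$, let $G_t$ be the set of $g\in G$ having a representation with all coefficients at most $t$. A bar denotes pointwise closure.

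**1.2 Lemma.** $\overline{G_t}\subset X+t\,T(B_M)$.

*Proof.* We begin with an observation. Suppose that $p$-admissible sums, with $p$ fixed, converge pointwise to $x\ne0$. Along a subsequence their sets of minima converge to a finite nonempty set $F$. The summands starting at $\max F$ then converge to the tail $P_{[\max F,\infty)}x$.

Now let $x\ne0$ be the limit of a sequence in $G_t$. After passing to a subsequence, there are three cases.

(i) The terms lie in sets $Z_j$ with $1/m_j\le t$. Since $x\neq0$, we may take $j$ constant. By the observation, a tail of $x$ lies in $m_j^{-1}\overline{Z_0}$. Every member of $\overline{Z_0}$ is $P_IT\mu$ with $\mu\in B_M$ and $I$ possibly infinite. Hence $x\in c_{00}+tT(B_M)$.

(ii) The terms are $p$-special. Since $x\ne0$, we may take $p$ constant. A tail of $x$ is then a limit as in (i), and the same conclusion holds.

(iii) The terms result from (2). Then a tail of $x$ lies in $\theta\,\overline{G_{t/\theta}}$.

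Iterating, either $x\in c_{00}+tT(B_M)$, or $x\in c_{00}+\theta^d\,\overline G$ for every $d$. In the latter case $x\in X$. ∎

**1.3 Proposition.** *The space $N=\{\mu:T\mu\in X\}$ is a band in $M$. Let $N^\perp$ be the complementary band. For each $x\in X^{**}$ there is a unique $\nu(x)\in N^\perp$ with $x-T\nu(x)\in X$. The map $\nu$ is linear, is $w^*$-Borel on balls, and satisfies*
$$\|\nu(x)\|=\operatorname{dist}(x,X).$$
*In particular $X^{**}/X$ is isometric to $N^\perp$.*

*Proof.* The space $N$ is closed. By (1) and P.4, it is stable under multiplication by indicators of clopen sets. So it contains $L^1(|\mu|)$ whenever it contains $\mu$. Hence it is a band, and $M=N\oplus_1N^\perp$.

The set $\{(g,\mu)\in\overline G\times B_M: g-T\mu\in X\}$ is Borel, and it projects onto $\overline G$ by Lemma 1.2. The Jankov–von Neumann theorem [Ke, 18.1] gives a universally measurable selection $g\mapsto\mu_g$. Since $G$ norms $X^*$, each $x\in B_{X^{**}}$ is the barycentre of a probability $\pi$ on $\overline G$. Put $\mu=\int\mu_g\,d\pi\in B_M$, a $w^*$-integral. Then
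$$x-T\mu=\int(g-T\mu_g)\,d\pi\in X,$$
because the integrand is bounded and measurable with values in the separable space $X$.

The $N^\perp$-component of $\mu$ depends only on $x$. This defines a linear contraction $\nu$ vanishing on $X$. Thus $\|\nu(x)\|\le\operatorname{dist}(x,X)\le\|T\nu(x)\|\le\|\nu(x)\|$.

Finally, $\nu(x)$ is the only $\mu$ with $x-T\mu\in X$ and $\|\mu\|\le\operatorname{dist}(x,X)$. So $\nu$ has a Borel graph and is Borel [Ke, 14.12]. ∎

This is part (b) of the Theorem. We turn to (c).

**1.4 Proposition.** *For every nonempty closed convex bounded $C\subset X$ we have $\operatorname{cs}(C)=\operatorname{sl}(C)$.*

*Proof.* For a positive measure $\tau$, let $\nu^\tau(x)$ be the part of $\nu(x)$ singular to $\tau$. This is a linear contraction in $x$.

**Claim.** Every $w^*$-slice $S$ of $\tilde C$ satisfies $\sup_S\|\nu^\tau\|\ge\frac12\operatorname{sl}(C)$.

*Proof of the Claim.* We use the category argument of Namioka and Bourgain. Let $r>\sup_S\|\nu^\tau\|$. Each point of $S$ is at distance less than $r$ from the separable space $X+TL^1(\tau)$. So countably many closed balls of radius $r$ cover $S$.

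The set $S\cap\operatorname{ext}\tilde C$ is nonempty and Polish in the $w^*$-topology. By Baire's theorem there are one such ball $B$ and a $w^*$-open set $O$ with $\emptyset\ne O\cap\operatorname{ext}\tilde C\subset B$. Put $K_1=\tilde C\cap B$ and $K_2=\overline{\operatorname{co}}^{\,w^*}(\tilde C\setminus O)$. The Krein–Milman theorem gives $\tilde C=\operatorname{co}(K_1\cup K_2)$, and Milman's converse gives $K_2\ne\tilde C$.

Choose $f\in X^*$ with $\sup_{K_2}f<\sup_{\tilde C}f$. Sufficiently thin slices determined by $f$ lie arbitrarily close to $K_1$. Hence $\operatorname{sl}(C)\le2r$, which proves the Claim.

Now take a convex combination of slices of $C$. Its $w^*$-closure has the same diameter and contains the corresponding combination $\sum_{i\le k}\alpha_iS_i$ of slices of $\tilde C$. Put $r_i(\tau)=\sup_{S_i}\|\nu^\tau\|$. If $\tau\ll\tau'$, then $r_i(\tau')\le r_i(\tau)$. Any countably many measures are absolutely continuous with respect to a single one. So one measure $\tau$ minimizes all the $r_i$.

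Let $\varepsilon>0$. Choose $x_1,x_1',\dots,x_k,x_k'$ in this order, with $x_i,x_i'\in S_i$, as follows. At each step, let $\tau'$ be $\tau$ plus the sum of $|\nu(y)|$ over the points $y$ already chosen. Take the next point $x\in S_i$ with $\|\nu^{\tau'}(x)\|>r_i(\tau)-\varepsilon$. Then
$$\|\nu^\tau(x)-\nu^{\tau'}(x)\|=\|\nu^\tau(x)\|-\|\nu^{\tau'}(x)\|<\varepsilon .$$
The $2k$ measures $\nu^{\tau'}(x)$ so obtained are mutually singular. Therefore
$$\Big\|\sum\alpha_i(x_i-x_i')\Big\|\ge\Big\|\sum\alpha_i\nu^\tau(x_i-x_i')\Big\|\ge\sum\alpha_i\,(2r_i(\tau)-4\varepsilon)\ge\operatorname{sl}(C)-4\varepsilon.\qquad∎$$

For $j\ge1$, call $f\in c_{00}$ *$j$-flat* if $|f(g)|\le t+m_j^{-2}$ for all $t>0$ and $g\in G_t$. Such an $f$ has norm at most 2.

**1.5 Lemma.** *Let $(f_k)$ be a bounded block sequence in $X^*$ with $\|\hat f_k\|_\infty\le1$. For every $j\ge 1$, some convex combination of the $f_k$ is $j$-flat.*

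*Proof.* Put $\varepsilon=m_j^{-2}/2$, and form the disjoint union of the compact sets $\overline{G_t}$, $t=\varepsilon,2\varepsilon,\dots,1$. On it, the functions $(|f_k|-t)^+$ are continuous and uniformly bounded. By Lemma 1.2 they tend to zero pointwise, hence weakly. By Mazur's theorem some convex combination of them is at most $\varepsilon$. The same combination of the $f_k$ is $j$-flat. ∎

## 1.c Trees in non dentable sets

In this section $C\subset\frac12B_X$ is closed and convex, and $0<2\eta<\operatorname{sl}(C)$. We write $b(\rho)$ for the barycentre of a probability $\rho$ on $\tilde C$.

**1.6 Lemma.** *There are a $w^*$-compact set $K\subset\tilde C$ and a probability $\pi$ with support $K$ such that:*

*(a) on $K$, the maps $\nu(x)$ and $|\nu(x)|$ are $w^*$-continuous, $x-T\nu(x)$ is $w^*$-to-norm continuous, and $\eta\le\|\nu(x)\|\le\frac12$;*

*(b) $b(h)\in C$ for every probability $h\ll\pi$.*

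*Proof.* By Proposition 1.4, $\operatorname{wo}(C)>2\eta$. So for each $n$, the points $y\in C$ with $\|P_{(n,\infty)}y\|>\eta$ are weakly dense in $C$. By Mazur's theorem, any point of $C$ is a norm limit of convex combinations of such points taken from any given weak neighbourhood of it.

By induction we obtain increasing finite algebras $\mathcal A_n$ on $[0,1]$ and $\mathcal A_n$-measurable maps $F_n:[0,1]\to C$ and $\varphi_n:[0,1]\to B_{X^*}$. The values of $\varphi_n$ are supported after $n$, and everywhere on $[0,1]$
$$\|\mathbb E(F_{n+1}\mid\mathcal A_n)-F_n\|\le2^{-n},\qquad\varphi_k(F_n)>\eta\quad(k\le n).$$
By martingale convergence, $F_n$ converges coordinatewise almost everywhere to a $\tilde C$-valued map $F$. The second inequality gives $\operatorname{dist}(F,X)\ge\eta$.

If a scalar function $u$ is $\mathcal A_k$-measurable, then $(\int uF_n)_n$ is norm Cauchy, so $\int uF\in X$. By density this holds for all $u\in L^1(\bigvee_k\mathcal A_k)$. Since $\tilde C\cap X=C$, the law of $F$ satisfies (b).

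By Proposition 1.3 and Lusin's theorem, (a) holds on a compact set of positive measure for this law. Let $\pi$ be the normalized restriction of the law to that set, and let $K$ be the support of $\pi$. ∎

Let $P(K)$ be the set of probabilities on $K$. Fix a norm $|\cdot|_w$ on the measures on $K$ which induces the $w^*$-topology of $P(K)$. Let $\mathcal H\subset P(K)$ be the dense convex set of probabilities with bounded density with respect to $\pi$. Define the $w^*$-integrals
$$\nu_\rho=\int\nu(x)\,d\rho(x),\qquad\sigma_\rho=\int|\nu(x)|\,d\rho(x),\qquad\sigma=\sigma_\pi .$$
The maps $\nu_\rho$ and $\sigma_\rho$ are $w^*$-continuous in $\rho$. The map $\rho\mapsto b(\rho)-T\nu_\rho$ is continuous into the norm topology of $X$. Hence $b(\rho)\in C$ exactly when $\nu_\rho\in N$. In particular $\nu_h\in N$ for $h\in\mathcal H$.

We also have $\sigma\in N$. Indeed, write the $N^\perp$-component of $\sigma$ as $1_B\sigma$ with $B$ Borel. For $h\in\mathcal H$ we have $\nu_h\in N$ and $\nu_h\ll\sigma$, so $\nu_h(B\cap D)=0$ for all clopen $D$. As $h$ is arbitrary, $1_B\nu(x)=0$ for $\pi$-almost all $x$. Thus $\sigma(B)=0$.

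It follows that each $\nu(x')$ is singular to $\sigma$, and therefore to $\nu(x)$ for $\pi$-almost all $x$. Choosing points one at a time, we can approximate any member of $P(K)$ by a finitely supported $\rho$ whose points have mutually singular measures $\nu(x)$. Consequently
$$\{\rho\in P(K):\ \nu_\rho\in N^\perp,\ |\nu_\rho|=\sigma_\rho\}\quad\text{is dense in }P(K). \tag{3}$$

Let $h\in\mathcal H$, $n\in\mathbb N$, $\varepsilon>0$, and let $A$ be clopen. An *$(n,A,\varepsilon)$-move from $h$* consists of a measure $h'\in\mathcal H$, a finite interval $J\ge n$, a vector $y$ and a functional $f$ supported in $J$, and a clopen set $W$, such that:

**M.1.** $|h'-h|_w<\varepsilon$ and $\|b(h')-b(h)-y\|<\varepsilon$.

**M.2.** $|\hat f|\le1_W$, $W\cap A=\emptyset$ and $\sigma(W)<\varepsilon$.

**M.3.** $|f(R_Dy)-\sigma_h(D\setminus A)|<\varepsilon$ for all $D\in\mathcal F_n$.

**M.4.** $\sigma_{h'}(W)>\sigma_h(\Delta\setminus A)-\varepsilon$.

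In constructing a move we may always enlarge $n$, and so assume $A\in\mathcal F_n$.

**1.7 Lemma.** *For all $h,n,A,\varepsilon$ and $j\ge1$ there is a move with $y\in Z_0$ and with $f$ $j$-flat.*

*Proof.* Put $\zeta=\varepsilon/5$. Let $O$ be the open set of $\rho\in P(K)$ for which all of
$$|\rho-h|_w,\quad\|b(\rho)-b(h)-T(\nu_\rho-\nu_h)\|,\quad\|P_{[1,n)}T(\nu_\rho-\nu_h)\|,\quad\max_{D\in\mathcal F_n}|\sigma_\rho(D)-\sigma_h(D)|$$
are less than $\zeta$. Take $\rho\in O$ from the set (3). Since $\sigma_\rho\perp\sigma+\sigma_h$, there is a clopen $W\subset\Delta\setminus A$ with
$$(\sigma+\sigma_h)(W)<\zeta,\qquad\sigma_\rho(\Delta\setminus(A\cup W))<\zeta .$$

By Proposition 1.3, $\operatorname{dist}(T(1_W\nu_\rho),X)=\sigma_\rho(W)$. So there is a block sequence $(f_k)$ in $B_{X^*}$, starting as late as we wish, with $\int_W\hat f_k\,d\nu_\rho>\sigma_\rho(W)-\zeta$. By P.5, $\|\hat f_k\|_\infty\le1$. By P.4 and (1), Lemma 1.5 applies to $(R_Wf_k)$. It gives a $j$-flat $f\ge n$ with $|\hat f|\le1_W$ and $\int\hat f\,d\nu_\rho>\sigma_\rho(W)-\zeta$.

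The measure $1_W\sigma_\rho-\hat f\nu_\rho$ is positive and has mass less than $\zeta$. Hence, for all $D\in\mathcal F_n$,
$$\Big|\int_D\hat f\,d\nu_\rho-\sigma_h(D\setminus A)\Big|<3\zeta,\qquad\sigma_\rho(W)>\sigma_h(\Delta\setminus A)-2\zeta .$$
By continuity, these inequalities persist when $\rho$ is replaced by a nearby $h'\in O\cap\mathcal H$.

Now $T(\nu_{h'}-\nu_h)\in X$. Choose $J=[n,n']$ containing the support of $f$, so that the tail of this vector after $n'$ has norm less than $\zeta$. Put $y=P_JT(\nu_{h'}-\nu_h)$. Then M.1, M.2 and M.4 hold. So does M.3, since $f(R_Dy)=\int_D\hat f\,d(\nu_{h'}-\nu_h)$ and $\sigma_h(W)<\zeta$. Finally $\|\nu_{h'}-\nu_h\|\le1$, so an arbitrarily small perturbation within $J$ puts $y$ in $Z_0$. ∎

Suppose that moves of certain kinds exist for all $h,n,A,\varepsilon$. Given $h_1,\dots,h_r\in\mathcal H$, we can make $(n,A,\varepsilon)$-moves of those kinds from $h_1,\dots,h_r$ in turn, with successive intervals and pairwise disjoint sets $W$. The kind of each move may depend on the earlier moves.

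To do so, at each step enlarge $n$, add the earlier sets $W$ to $A$, and use the accuracy $\varepsilon/(1+rc)$, where $c$ bounds the densities of the $h_i$. Since $\sigma_{h_i}\le c\sigma$, conditions M.3 and M.4 then hold for the original $A$ and $\varepsilon$.

We call such a family of moves a *round*. Its interval is the least interval containing those of its moves. Every signed sum $\psi$ of the functionals of a round satisfies $\|\hat\psi\|_\infty\le1$.

For $j\ge1$ and a represented $g\in G$, let $w_j(g)$ be the maximum of the numbers $a_u$ over the atoms of type less than $j$, and of the numbers $m_ja_u$ over the atoms of type at least $j$. An atom of depth $d$ contributes at most $\theta^d$.

**1.8 Lemma.** *For all $h,n,A,\varepsilon$ and $j\ge1$ there is a move with $y\in Z_j$ and*
$$|f(g)|\le2w_j(g)+4/m_j\quad\text{for every represented }g\in G. \tag{4}$$

We call this a *move of type $j$*.

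*Proof.* Assume $A\in\mathcal F_n$ and $n\ge jm_j^22^{n_j}$. Choose $0<\varepsilon'<\varepsilon/2$ such that $|\rho-h|_w<\varepsilon'$ implies $|\sigma_\rho(D)-\sigma_h(D)|<\varepsilon/2$ for all $D\in\mathcal F_n$.

Put $h_0=h$. For $l=1,2,\dots$ make a round of $m_j$ moves from $h_{l-1}$, all as in Lemma 1.7 and with data $(n,A,2^{-l}\varepsilon'/m_j)$. Let the intervals $J_l$ of the rounds be successive. Denote the moves by $(h_{l,i},y_{l,i},f_{l,i},W_{l,i})$, and put
$$h_l=m_j^{-1}\sum_ih_{l,i},\qquad\psi_l=\sum_if_{l,i}.$$
Apply Lemma 1.1 to $(J_l)$ with order $n_j-3$, and set
$$h'=h_L,\qquad y=m_j^{-1}\sum_{l\le L}\sum_iy_{l,i},\qquad f=\sum_{l\le L}c_l\psi_l,\qquad W=\bigcup_{l\le L}\bigcup_iW_{l,i}.$$

Lemma 1.1(b) gives $y\in Z_j$. Summing the errors gives M.1, M.2 and $|h_l-h|_w<\varepsilon'$ for all $l$. The number $f(R_Dy)$ is a convex combination of the numbers $f_{l,i}(R_Dy_{l,i})$, which gives M.3. Condition M.4 follows from the same condition in round $L$.

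To prove (4), put $w=w_j(g)$ and use P.2 to split $g=g_1+g_2+g_3$.

Let $g_1$ contain the atoms of type at least $j$. Their coefficients are at most $w/m_j$, so flatness gives $|\psi_l(g_1)|\le w+1/m_j$.

Let $g_2$ contain the atoms of type less than $j$ and depth greater than $d_j$. Their coefficients are at most $m_j^{-2}$, so $|\psi_l(g_2)|\le2/m_j$.

Let $g_3$ contain the remaining atoms. By P.1, the endpoints of their ranges are covered by $2j$ sets from $\mathcal S_{n_j-3}$. Since $\|\psi_l\|\le2m_j$, the indices $l$ for which $J_l$ contains such an endpoint contribute at most
$$2m_j\cdot2j\cdot2^{n_j-2}/n\le1/m_j$$
to $|f(g_3)|$. On any other $J_l$, the vector $g_3$ either vanishes or agrees with $a_uT\mu$, where $a_u\le w$ and $\|\mu\|\le1$. As $\|\hat\psi_l\|_\infty\le1$, we get $|\psi_l(g_3)|\le w$ for those $l$. Adding the estimates gives (4). ∎

We come to the main step. It splits finitely many points of $C$ at once, along a single functional.

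**1.9 Proposition.** *Let $h_1,\dots,h_k\in\mathcal H$, $n\in\mathbb N$ and $0<\varepsilon<\eta$. There are $h_s^\pm\in\mathcal H$, $2k$ pairwise disjoint clopen sets $W_s^\pm$, and a functional $\phi\ge n$ with $\|\phi\|\le1+\varepsilon$, such that for all $s\le k$:*

*(a) $|h_s^\pm-h_s|_w<\varepsilon$ and $\|b(h_s^+)+b(h_s^-)-2b(h_s)\|<\varepsilon$;*

*(b) $\pm\phi(b(h_s^\pm))>\eta-\varepsilon$;*

*(c) $\sigma_{h_s^\pm}(\Delta\setminus W_s^\pm)<\varepsilon$.*

*Proof.* Choose an integer $q>2/\varepsilon$, and put $r=2kq$ and $t=\varepsilon/(20r)$. Choose $d$ with $\theta^d\le t$ and $2^{-d}\le t$. Then
$$1/m_j\le t\quad\text{and}\quad m_j/m_{j+1}\le t\qquad(j\ge d). \tag{5}$$
Put $p=d+n_d+3$. Enlarge $n$ so that
$$n\ge p+k+2q,\qquad 4r(2d+4)2^p/n\le t,\qquad\|P_{[n,\infty)}b(h_s)\|<t\quad(s\le k).$$
Choose $0<\varepsilon'<t$ such that $|\rho-h_s|_w<\varepsilon'$ implies $|\sigma_\rho(D)-\sigma_{h_s}(D)|<t$ for all $D\in\mathcal F_n$.

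Put $h^\pm_{s,0}=h_s$. We make rounds $l=1,2,\dots$ with successive intervals $J_l$ and data $(n,\emptyset,2^{-l}\varepsilon')$. Round $l$ consists of $r$ moves, namely $q$ from each $h^\pm_{s,l-1}$. These $q$ moves are given the index $s$ and the sign $\pm$, and the average of the measures they reach is $h^\pm_{s,l}$.

List the vectors and functionals of all moves with index $s$, in the order in which they are made, as $(z_{s,i},f_{s,i})_{i\ge1}$. Using Lemma 1.8, we require the move $(s,i)$ to have type
$$\kappa(p+s,z_{s,1},\dots,z_{s,i-1}).$$
All these types are distinct and exceed $d$. By M.3,
$$|f_{s,i}(R_Dz_{s,i})-\sigma_{h_s}(D)|<2t\qquad(D\in\mathcal F_n). \tag{6}$$
In particular $f_{s,i}(z_{s,i})>\eta-2t>0$.

Let $\psi_l$ be the sum of the functionals of round $l$, each taken with its sign. Apply Lemma 1.1 with order $p-3$, and put
$$\phi=\sum_{l\le L}c_l\psi_l,\qquad h_s^\pm=h^\pm_{s,L}.$$

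**Claim.** $\|\phi\|\le1+\varepsilon$.

*Proof of the Claim.* By (4) and (5), each of our functionals $f$, of type $j$, satisfies
$$|f(g)|\le6t\quad\text{whenever }w_j(g)\le t. \tag{7}$$
Also $\|\psi_l\|\le4r$. Given $g\in G$, use P.2 to split it as $g_1+g_2+g_3$.

Let $g_1$ contain the atoms of depth greater than $d$. By (7), $|\phi(g_1)|\le6rt$.

Let $g_2$ contain the atoms of depth at most $d$ and type less than $d$. The endpoints of their ranges are covered by $2d$ sets from $\mathcal S_{p-3}$. If $J_l$ misses these sets, then $|\psi_l(g_2)|\le1$, as in Lemma 1.8.

Let $g_3$ contain the remaining atoms. Its generators are $d$-admissible and involve only types at least $d$. For each of these generators $v$ we mark at most two rounds.

- If $v$ is represented as a member of $Z_j$, mark the round containing the move of type $j$, if there is one.
- Suppose $v=\pm R_DP_I\sum_iz_i'$ is $(p+s)$-special for some $1\le s\le k$. Let $a\ge0$ be the length of the longest common initial part of $(z_i')$ and $(z_{s,i})$. Mark the round containing the move $(s,a+1)$ and, if $a\ge1$, the round containing $(s,a)$.
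- Otherwise mark nothing.

Call $l$ *exceptional* if $J_l$ contains an endpoint of the range of some $v$, or if $l$ is marked for some $v$ whose range contains $J_l$. There are four sets, each made of at most one point from the range of every $v$, such that each exceptional $J_l$ meets one of them. These four sets belong to $\mathcal S_d\subset\mathcal S_{p-3}$.

Suppose $l$ is not exceptional and $\psi_l(g_3)\ne0$. Then $J_l$ lies in the range of a single $v$, and $|\psi_l(g_3)|\le|\psi_l(v)|$. Consider a move of round $l$, of type $j$. If $j$ is not a type of $v$, then $w_j(v)\le t$ by (5), and the move contributes at most $6t$.

If $j$ is a type of $v$, then $v$ is special, because $l$ is unmarked. Let the move be $(s,i)$. Since $\kappa$ is injective, $v$ is $(p+s)$-special and $i\le a+1$. The $2q$ moves with index $s$ in round $l$ are consecutive, and they include neither $(s,a)$ nor $(s,a+1)$. So they all have $i<a$. On the interval of each of them, $v$ therefore agrees with $\pm R_Dz_{s,i}$, with one fixed sign and one fixed $D\in\mathcal F_{p+s}\subset\mathcal F_n$. Half of these moves enter $\psi_l$ positively and half negatively. By (6), together they contribute at most $4qt$.

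Thus $|\psi_l(g_3)|\le6rt$ for every $l$ that is not exceptional. Applying Lemma 1.1(a) to the $2d+4$ sets above, we obtain
$$|\phi(g)|\le6rt+1+6rt+4r(2d+4)2^p/n\le1+13rt<1+\varepsilon .$$
This proves the Claim.

Let $y_s^\pm$ be $1/q$ times the sum of the $z_{s,i}$ with sign $\pm$ in the first $L$ rounds. By M.1,
$$|h_s^\pm-h_s|_w<t,\qquad\|b(h_s^\pm)-b(h_s)-y_s^\pm\|<t .$$
By Lemma 1.1(b), the vectors $z_{s,i}$ of the first $L$ rounds form a $(p+s)$-special sequence. Hence $\|y_s^++y_s^-\|\le1/q$, and (a) follows.

By (6), $\pm\phi(y_s^\pm)>\eta-2t$. Since $\|\phi\|\le2$ and $\phi\ge n$, we get $\pm\phi(b(h_s^\pm))>\eta-6t$, which gives (b).

Let $W_s^\pm$ be the union of the sets $W$ of the $q$ moves from $h^\pm_{s,L-1}$. These sets are pairwise disjoint. By M.4,
$$\sigma_{h_s^\pm}(W_s^\pm)>\sigma_{h^\pm_{s,L-1}}(\Delta)-t>\sigma_{h_s^\pm}(\Delta)-3t,$$
which gives (c). ∎

**1.10 End of the proof of the Theorem.** It remains to prove (d) and the equivalences. After scaling, assume $C\subset\frac12B_X$, and choose $\eta$ with $\delta<2\eta<\operatorname{sl}(C)$.

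Start from $h_\emptyset=\pi$ and apply Proposition 1.9 to each level in turn, with $\varepsilon$ small enough, normalizing the functional each time. We obtain:

- measures $h_a\in\mathcal H$;
- closed $|\cdot|_w$-balls $O_a\subset P(K)$ about $h_a$, of positive radius at most $2^{-|a|}$, with $O_{ai}\subset O_a$;
- clopen sets $W_a$, pairwise disjoint on each level;
- functionals $\phi_n\in B_{X^*}$ supported after $n$.

By continuity the radii can be chosen so that, for $|a|=n$, $i\in\{0,1\}$ and $\rho\in O_{ai}$,
$$\|b(h_a)-\tfrac12(b(h_{a0})+b(h_{a1}))\|\le2^{-n}, \tag{8}$$
$$(-1)^i\phi_n(b(\rho))\ge\delta/2,\qquad\sigma_\rho(\Delta\setminus W_{ai})\le2^{-n}. \tag{9}$$

For $\gamma\in\Delta$, let $\rho_\gamma$ be the common point of the balls $O_{\gamma|n}$. It depends continuously on $\gamma$. For a probability $\beta$ on $\Delta$, put $\Lambda\beta=\int b(\rho_\gamma)\,d\beta\in\tilde C$. The map $\Lambda$ is affine and $w^*$-continuous. Hence
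$$C_0=\Lambda(P(\Delta))\cap X$$
is a closed convex subset of $C$. Since $(\phi_n)$ is $w^*$-null, (9) shows that no $\Lambda\delta_\gamma$ lies in $X$.

Write $[a]$ for the cylinder determined by $a$, and $\beta_a$ for the normalized restriction of $\beta$ to it. Put $x_a=\Lambda\lambda_a$. The averages of $b(h_{a'})$ over the extensions $a'$ of $a$ of length $n$ converge $w^*$ to $x_a$. By (8) they are norm Cauchy, so $x_a\in C_0$. Clearly $x_a=\frac12(x_{a0}+x_{a1})$, and (9) gives $\phi_{|a|}(x_{a0}-x_{a1})\ge\delta$.

Next we show that $C_0$ has no extreme point. Note that $\Lambda\beta\in X$ exactly when $\mu=\int\nu_{\rho_\gamma}\,d\beta$ belongs to $N$. Suppose this holds, and let $\beta([a])>0$. For $n\ge|a|$, let $U_n$ be the union of the $W_{a'}$ over the extensions $a'$ of $a$ of length $n+1$. By (9) and disjointness,
$$\|1_{U_n}\nu_{\rho_\gamma}-1_{[a]}(\gamma)\,\nu_{\rho_\gamma}\|\le2^{-n}\qquad(\gamma\in\Delta).$$
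So $\int_{[a]}\nu_{\rho_\gamma}\,d\beta$ is the norm limit of $1_{U_n}\mu$, and it belongs to the band $N$. Thus $\Lambda\beta_a\in C_0$.

If $\Lambda\beta$ were extreme in $C_0$, we would have $\Lambda\beta_a=\Lambda\beta$ whenever $\beta([a])>0$. Letting $a$ run along a point $\gamma$ of the support of $\beta$ would give $\Lambda\delta_\gamma=\Lambda\beta\in X$, a contradiction. This proves (d).

Finally, a closed convex bounded set without RNP contains a closed convex set $C$ with $\operatorname{sl}(C)>0$. By (c) it fails strong regularity, CPCP and PCP. By (d) it fails KMP and contains a $\delta$-tree. The operator on $L^1(\lambda)$ with $2^{|a|}1_{[a]}\mapsto x_a$ maps the probability densities into $C$. It sends each Rademacher function to a vector of norm at least $\delta/2$, so CCP fails too. ∎

**1.11 Remark.** The space $c_0$ contains a closed convex bounded non dentable set with PCP ([A-O-R]; see also [P-P]). So a space in which RNP and PCP agree on subsets cannot contain $c_0$. This rules out $\theta=1$, for then (a) would make $(e_n)$ equivalent to the basis of $c_0$. It also rules out asymptotic uniform flatness, since separable spaces with that property embed into $c_0$ [G-K-L].

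The constant 1 in (c) is optimal because $\operatorname{cs}\le\operatorname{sl}$ always holds. For (d), take $C=T(P(\Delta))\cap X$. By P.5, $\tilde C=T(P(\Delta))$. Every $w^*$-slice of $\tilde C$ contains two distinct points $T\delta_\gamma$, $T\delta_{\gamma'}$. Dirac measures lie in $N^\perp$, so these points are at distance 2. Hence $\operatorname{sl}(C)=\operatorname{diam}C=2$, and no $\delta>\operatorname{sl}(C)$ is possible.

**1.12 Remark.** We justify the two assertions made above about $E$, using the notation $E_u$, $K$, $W$, $d_\beta$ of [A-D1].

Fix $n$ incomparable nodes $a_i$. Put $y_{i,k}=d_{\beta0}-d_{\beta1}$, where $\beta$ extends $a_i$ and has length $k$. For each $i$, these vectors are weakly null in $E$ and have norm at most 2. Yet $\|\sum_iy_{i,k_i}\|_{E_u}\ge n/2$ whenever $n<k_1<\dots<k_n$. Szlenk index $\omega$ would give upper $\ell^p$ estimates, for some $p>1$, on a branch of every weakly null tree [K-O-S]. So the index of $E$ exceeds $\omega$.

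An operator that maps the probability densities into $K$ sends the unit ball of $L^\infty$ into $W$, and into an order interval of $E_u$. Such an interval is compact, and the norms of $E$ and $E_u$ induce the same uniform structure on $W$. The operator is therefore Dunford–Pettis into $E$. Thus $K$ has CCP, although it fails RNP.

**1.13 Remark.** Theorem 1.6 of [A-D1] states that a separable space $Y$ has RNP if $Y^{**}/Y$ is isomorphic to some $\ell^1(\Gamma)$. By Proposition 1.3, this does not extend to general $L^1$-spaces, even if the isomorphism is an isometry and $Y^*$ is separable.
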